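\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Rej}{Rej}

\begin{document}
\title{Which De-reservation Policies Can Be Implemented?\\ Transfers and Horizontal Reservations in India}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aygün and Turhan (2023a) characterize the mechanism that implements one de-reservation policy: the reversion of vacant OBC positions to the open category in Indian college admissions. We allow \emph{any} policy that sets capacities and horizontal reservations as a function of the numbers of claimants to the reserve categories, and we determine which ones can be implemented. A strategy-proof mechanism satisfying the legal axioms exists in every market \emph{if and only if} an additional claimant never gives an oversubscribed category more positions of any kind, and never lowers the number of positions filled. These conditions are necessary already with two institutions and one merit list. When they hold, the mechanism is unique, and no coalition can make all its members better off by misreporting preferences and concealing memberships or traits. Uniqueness survives even if the only outsiders who may object to an institution's selection are unassigned applicants who listed that institution alone. The conditions hold for every system of reversion lists, whether transfers go backward, forward, or in cycles. They can fail when horizontal quotas are recomputed as rounded percentages.
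\end{abstract}

\noindent\textbf{Keywords:} Market design, reserve systems, de-reservation, horizontal reservations, deferred acceptance.

\noindent\textbf{JEL Codes:} C78, D47, D63, I21.
\pagebreak

\section{Introduction}

A reserve system divides an institution's positions into categories and restricts who may fill each of them. A category may then run out of eligible applicants. A \emph{de-reservation policy} says where its vacant positions go. Moving a position can change who needs a reserved position, and hence how many positions are vacant. It is therefore not evident that a policy written into an admissions rulebook can be carried out at all.

India reserves positions for Scheduled Castes (SC), Scheduled Tribes (ST), Other Backward Classes (OBC), and Economically Weaker Sections (EWS). These are \emph{vertical} reservations, and the other positions form the \emph{open category}. Within each category, \emph{horizontal} reservations guarantee minimum numbers of positions to holders of certain traits, such as women or persons with disabilities. Three principles govern an allocation:
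\begin{enumerate}
\item A category fills its positions as long as it has eligible claimants.
\item It follows merit, except where a horizontal reservation requires otherwise.
\item An applicant who qualifies for an open position does not use up a reserved one.
\end{enumerate}

Aygün and Turhan (2023a) study the policy under which vacant OBC positions become open positions, in a model without horizontal reservations. They introduce the Backward Transfers (BT) choice rule and the deferred acceptance mechanism based on it (DA-BT). Their main result, Theorem 4, characterizes DA-BT by individual rationality, meritocracy, non-wastefulness, open-first, and incentive-compatibility.\footnote{We refer throughout to the May 2022 version of arXiv:2103.05899.}

\subsection*{From One Policy to All Policies}

The rules in use go beyond this policy. In admissions to technical colleges, vacant EWS positions also revert to the open category. Vacant positions for persons with disabilities first revert to their parent category, from which they may move again (Baswana et al., 2019). Later work gives sufficient conditions for implementing some other policies. Aygün and Turhan (2023b) allow horizontal reservations when transfers go only to categories processed later. Aygün and Turhan (2026) allow vacant OBC positions to be sent to any stage of the processing order.

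We give a necessary and sufficient condition. In our model categories may overlap and have their own merit lists, and applicants may hold several traits. A policy is an arbitrary function from the numbers of claimants to the reserve categories to the capacities and horizontal reservations of all categories. We call it \emph{monotone} if one more claimant never gives an oversubscribed category more positions of any kind. We call it \emph{conserving} if one more claimant never lowers the number of positions filled. Our results are as follows.
\begin{enumerate}
\item If a policy is not monotone, the axioms can be impossible to satisfy. If it is monotone but not conserving, they can be incompatible with strategy-proofness. Both failures occur with two institutions, one merit list, and disjoint reserve categories (Theorem 1).
\item If all policies are monotone and conserving, deferred acceptance with our \emph{General Transfers} choice rules (DA-GT) satisfies the axioms. It is best for every applicant among the assignments that do so, and it is incentive-compatible for coalitions (Theorem 2).
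\item DA-GT is the only such mechanism. This remains true if we weaken incentive-compatibility to immunity to truncations. It also remains true if we keep strategy-proofness and hear outside objections only from unassigned applicants with a single acceptable institution (Theorem 3).
\end{enumerate}
Together these results classify the implementable policies (Theorem 4). In the model of Aygün and Turhan (2023a), DA-GT is DA-BT, and we obtain its uniqueness from weaker axioms than theirs (Proposition 2).

Section 2 sets out the model and the axioms. Section 3 shows which policies fail. Section 4 constructs and characterizes DA-GT. Section 5 reviews related work, and Section 6 concludes. The proofs are in the Appendix.

\section{Framework}

The sets $\mathcal S$ of institutions, $\mathcal I$ of individuals, $\mathcal R$ of reserve categories, and $\mathcal H$ of traits are finite. The set of position categories is $\mathcal C=\{o\}\cup\mathcal R$, where $o$ is the open category. It is linearly ordered by precedence, with $o$ first. We write $A+i$ for $A\cup\{i\}$, $A-i$ for $A\setminus\{i\}$, and $x^+$ for $\max\{x,0\}$.

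Individual $i$ has a strict preference $P_i$ over $\mathcal S\cup\{\emptyset\}$, with weak relation $R_i$. Institution $s$ is \emph{acceptable} to her if $sP_i\emptyset$. She also has a set of \emph{privileges} $t_i\subseteq\mathcal R\cup\mathcal H$, consisting of her memberships and traits. Category $c$ of institution $s$ has a strict merit ranking $\succ_s^c$ of $\mathcal I\cup\{\emptyset\}$. Individual $i$ is \emph{eligible} for $(s,c)$ if $i\succ_s^c\emptyset$ and $c\in t_i\cup\{o\}$.

\paragraph{Horizontal reservations.}
Each position in a category carries a \emph{label} in $\mathcal L=\mathcal H\cup\{0\}$. Label $\tau\in\mathcal H$ means that it is horizontally reserved for trait $\tau$, and label $0$ means that it is not horizontally reserved. A \emph{table} $h\in\mathbb Z_+^{\mathcal L}$ gives the number of positions with each label, and $|h|$ is their total. For $A\subseteq\mathcal I$, let $n_h(A)$ be the largest number of members of $A$ who can be placed on distinct positions reserved for traits they hold.

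\paragraph{De-reservation policies.}
Let $d\in\mathbb Z_+^{\mathcal R}$ give the number of claimants to each reserve category of an institution. Claimants are defined below.

\begin{defn}
A \textbf{policy} $\kappa$ assigns a table $\kappa^c(d)$ to every $c\in\mathcal C$ and $d\in\mathbb Z_+^{\mathcal R}$. Writing $k^c(d)=|\kappa^c(d)|$, we require only that
\[
F(d)=k^o(d)+\sum_{r\in\mathcal R}\min\{d_r,k^r(d)\}
\]
never exceed the institution's number of positions $\overline q$.
\end{defn}

Thus $F(d)$ is the number of positions filled when the open category has enough claimants. The policy of Aygün and Turhan (2023a) has no traits, has $\mathcal R=\{SC,ST,OBC\}$, and is given by
\begin{equation}\label{eq:BT}
k^r(d)=q^r\quad(r\in\mathcal R),\qquad k^o(d)=q^o+(q^{OBC}-d_{OBC})^+ .
\end{equation}
A second round of open positions, filled after the reserves, can be modeled as a reserve category to which everyone belongs. The same device covers open positions whose vacancies are to be passed on.

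A \emph{market} specifies the individuals, their privileges, and each institution's rankings and policy $\kappa_s$.

\subsection{Assignments, Axioms, and Mechanisms}

An \emph{assignment} $\eta$ gives each individual either $\emptyset$ or a pair $(s,c)$ for which she is eligible. Let $\eta(s,c)$ be the set of individuals who receive $(s,c)$. The induced \emph{matching} $\mu$ records only institutions: $\mu(i)$ is the institution of $i$, or $\emptyset$, and $\mu(s)$ is the set of individuals at $s$.

An individual eligible for $(s,c)$ is a \emph{claimant} of $(s,c)$ if she prefers $s$ to $\mu(i)$, or if she is placed at $s$ in $c$ or in a later category. Let $D_s^c$ be the set of claimants, and let $d_s=(|D_s^r|)_{r\in\mathcal R}$.

Put $Y=\eta(s,c)$ and $h=\kappa_s^c(d_s)$. A claimant $i\in D_s^c\setminus Y$ has a \emph{valid objection} to $(s,c)$ if
\begin{itemize}
\item $n_h(Y+i)>n_h(Y)$, or
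\item some $j\in Y$ satisfies $i\succ_s^c j$ and $n_h(Y-j+i)\ge n_h(Y)$.
\end{itemize}
In the first case she would fill one more horizontally reserved position. In the second she outranks someone whom she could replace at no cost to the horizontal reservations. These are the criteria of Sönmez and Yenmez (2022). Without traits, an objection is valid exactly when $i$ outranks a member of $Y$.

\paragraph{Individual rationality.} For every $i$, $\mu(i)R_i\emptyset$.

\paragraph{Non-wastefulness.} For every $(s,c)$, $|\eta(s,c)|=\min\{|D_s^c|,k_s^c(d_s)\}$.

\paragraph{Meritocracy.} Nobody has a valid objection to a category of an institution that she prefers to her match.

\paragraph{Open-first.} Nobody has a valid objection to a category of her own institution that precedes the one she is placed in.

\medskip
An assignment is \textbf{admissible} if it satisfies these four axioms. Note that non-wastefulness includes compliance with the capacities set by the policy.

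\paragraph{Mechanisms.}
A \emph{mechanism} maps reported preferences and privileges to assignments. Privileges can be concealed but not invented, so $i$ may report any subset of $t_i$. A mechanism satisfies an axiom if its outcome always does, given the reports. It is
\begin{itemize}
\item \emph{group incentive-compatible} if no nonempty coalition can obtain a strictly better match for each of its members by misreporting preferences and concealing privileges;
\item \emph{strategy-proof} if no individual can obtain a better match by misreporting her preference;
\item \emph{truncation-proof} if no individual can obtain a better match by moving $\emptyset$ upward in her preference.
\end{itemize}
Each property implies the next.

\section{Limits on De-reservation}

Call category $c$ \emph{congested} at $d$ if $c=o$ or $d_c>k^c(d)$. The open category is included because it can be oversubscribed whatever the value of $d$. Let $e_r$ be the unit vector of $r\in\mathcal R$.

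\begin{defn}
A policy is \textbf{monotone} if, for all $d$ and $r$,
\[
\kappa^c(d+e_r)\le\kappa^c(d)\quad\text{label by label, for every $c$ congested at $d$}.
\]
It is \textbf{conserving} if $F(d+e_r)\ge F(d)$ for all $d$ and $r$. It is \textbf{regular} if it is both.
\end{defn}

\subsection{Impossibility for Irregular Policies}

A market is \emph{simple for $\kappa$} if it has the following form. There are two institutions. One uses $\kappa$, and the other has a single open position with label $0$. All categories use the same ranking, in which everyone is above $\emptyset$. Each individual has at most one membership and at most one trait.

\begin{thm}
Let $\kappa$ be any policy.
\begin{enumerate}
\item[(a)] If $\kappa$ is not monotone, some simple market for $\kappa$ has a preference profile with no admissible assignment.
\item[(b)] If $\kappa$ is monotone but not conserving, some simple market for $\kappa$ has no admissible and strategy-proof mechanism.
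\end{enumerate}
\end{thm}

Natural policies fail in each way.

\begin{example}
Set capacities by \eqref{eq:BT}, with $q^o=19$ and $q^{OBC}=10$. Reserve 20 percent of the open positions for women and 5 percent for persons with disabilities, rounding down. The percentages apply after de-reservation. The open category then has the following tables:
\[
\begin{array}{c|cccc}
d_{OBC} & \text{Capacity} & \text{Women} & \text{Disability} & \text{Label }0\\ \hline
9 & 20 & 4 & 1 & 15\\
10 & 19 & 3 & 0 & 16
\end{array}
\]
The tenth OBC claimant shrinks the open category but raises its number of label-$0$ positions. This is an Alabama paradox (Balinski and Young, 2001), and it violates monotonicity. By Theorem 1(a), in some market no assignment satisfies the axioms.
\end{example}

\begin{example}
Modify \eqref{eq:BT} so that vacant OBC positions revert only when there are at least two of them, where $q^{OBC}\ge2$. This policy is monotone. However, the claimant who reduces the vacancies from two to one fills one position and removes two from the open category. By Theorem 1(b), in some market every admissible mechanism can be manipulated.
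\end{example}

\subsection{Reversion Lists and Rosters}

Rulebooks usually describe de-reservation position by position. In a \emph{reversion-list policy}, each position has an ordered list of distinct categories, and a label for each category on its list. Each reserve category has a fixed order in which it uses positions. Given $d$, positions are offered down their lists. Category $r$ keeps the first $d_r$ positions, in its own order, among those offered to it so far, and passes the others on. The open category keeps every position offered to it. The table $\kappa^c(d)$ counts, by label, the positions that $c$ keeps in the end.

Policy \eqref{eq:BT} corresponds to the list $(OBC,o)$ for OBC positions. A position for OBC applicants with disabilities can be given a category of its own, followed on its list by $OBC$ and $o$. The lists $(SC,ST)$ and $(ST,SC)$ make two categories exchange their vacancies.

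A \emph{roster} for a category is a fixed sequence of labels. At capacity $k$, it gives the table that counts the first $k$ labels of the sequence.

\begin{prop}
Every reversion-list policy is regular. If the capacities of a regular policy are kept and its tables are replaced by those given by rosters, the resulting policy is regular.
\end{prop}

The defect in Example 1 thus comes from the rounding rule, and any roster removes it.

\section{De-reservation via General Transfers}

Within a category we use the \emph{meritorious horizontal} rule $M(A,h)$ of Sönmez and Yenmez (2022). In Stage 1, it goes through $A$ in order of merit and selects each individual who raises the value of $n_h$ on the set selected so far. In Stage 2, it adds the best remaining individuals until $\min\{|A|,|h|\}$ are selected.

\subsection*{General Transfers Choice Rule $C_s^{GT}$}

Let $A$ be a set of applicants to $s$. At the start, each of them claims every category of $s$ for which she is eligible.

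\paragraph{Iteration $n\ge1$.}
Let $d$ count the current claims on the reserve categories. Each category $c$ selects from its current claimants by $M$, using the table $\kappa_s^c(d)$. Each selected individual withdraws her claims on all categories later than the first one that selects her.

\medskip
The procedure stops at the first iteration with no withdrawal. Nobody is then selected twice. The selected individuals form $C_s^{GT}(A)$, and each is placed in the category that selects her.

\begin{example}
An institution has two open positions, one of them reserved for women. It also has two OBC positions and one SC position. Vacant OBC positions become open positions with label $0$. The applicants, from best to worst, are
\[
\begin{array}{cccccc}
i_1&i_2&i_3&i_4&i_5&i_6\\
\text{none}&OBC&SC&\text{none}&\text{woman}&SC
\end{array}
\]
In Iteration 1 there is one OBC claim. The open category has three positions and selects $i_1,i_2,i_5$, so $i_2$ withdraws from OBC. In Iteration 2 it has four positions and also selects $i_3$, who withdraws from SC. In Iteration 3 the SC position goes to $i_6$, and the procedure stops.
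\end{example}

\subsection{DA Mechanism with General Transfers Choice Rules (DA-GT)}

We use the algorithm of Gale and Shapley (1962).

\paragraph{Step $n\ge1$.}
Each individual who is not currently held applies to her best acceptable institution that has not rejected her, if there is one. Each institution applies $C_s^{GT}$ to its new applicants together with those it holds. It holds the selected individuals and rejects the others.

\medskip
When there is no further rejection, the individuals held are assigned to the categories in which they were last placed.

\begin{thm}
Suppose that every institution's policy is regular. Then DA-GT is admissible and group incentive-compatible. Every individual weakly prefers her DA-GT match to her match in any admissible assignment.
\end{thm}

\subsection{Characterization of the DA-GT Mechanism}

A \emph{placement} at $s$ puts some individuals in categories of $s$. It is \emph{admissible for $A$} if it is an admissible assignment when $s$ is the only institution and exactly the members of $A$ find it acceptable. By the definition of claimants, an individually rational assignment is admissible if and only if its placement at each $s$ is admissible for $\{i:sR_i\mu(i)\}$.

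Our next axiom disregards most of these individuals. Let $U_s$ be the set of unassigned individuals whose only acceptable institution is $s$.

\paragraph{Weak admissibility.}
The assignment is individually rational, and its placement at each $s$ is admissible for $\mu(s)\cup U_s$.

\medskip
Under regular policies, admissibility implies weak admissibility (Lemma 5). The weak axiom gives no protection to an outsider who is matched elsewhere or who listed two institutions.

The last axiom concerns only the categories announced to admitted individuals. It rules out, for example, a de-reservation whose only effect is to move an OBC applicant into the open category and so create the vacancy that justifies it.

\paragraph{Minimal transfers.}
For each $s$, no placement that is admissible for $\mu(s)$ puts an individual in a later category than $\eta$ does.

\begin{thm}
Suppose that every institution's policy is regular. For a mechanism $\varphi$, the following are equivalent:
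\begin{enumerate}
\item[(a)] $\varphi$ is admissible, is truncation-proof, and satisfies minimal transfers;
\item[(b)] $\varphi$ is weakly admissible, is strategy-proof, and satisfies minimal transfers;
\item[(c)] $\varphi$ is DA-GT.
\end{enumerate}
If minimal transfers is dropped from (a) or (b), $\varphi$ still induces the DA-GT matching at every profile.
\end{thm}

The two weakenings cannot be combined. In markets without reserves, the immediate acceptance (Boston) mechanism is weakly admissible and truncation-proof, and it differs in general from deferred acceptance.

\begin{prop}
Consider the model of Aygün and Turhan (2023a): policy \eqref{eq:BT}, at most one membership per individual, and one ranking per institution, with everyone above $\emptyset$.
\begin{enumerate}
\item[(a)] DA-GT is DA-BT.
\item[(b)] Let $\varphi$ be individually rational and strategy-proof. Suppose that it satisfies conditions (1) and (2) of their open-first axiom, and that it satisfies their meritocracy and non-wastefulness for the pairs $(i,s)$ with $i\in U_s$. Then $\varphi$ always induces the DA-BT matching.
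\end{enumerate}
\end{prop}

Their axioms are restated in the proof.\footnote{Minimal transfers replaces condition (3) of their open-first axiom. That condition asks that moving a reserve member from an open position to her own category violate (1) or (2). Read literally, it excludes DA-BT itself. With one open position, one OBC position, and a lone OBC applicant, BT gives her an open position, and moving her violates neither condition. Part (b) shows that (3) plays no role in determining the matching.} We can now state the classification.

\begin{thm}
For any policy $\kappa$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\kappa$ is regular;
\item[(b)] every simple market for $\kappa$ has an admissible and strategy-proof mechanism;
\item[(c)] every market in which each institution uses $\kappa$ or a regular policy has an admissible and group incentive-compatible mechanism.
\end{enumerate}
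When they hold, every mechanism as in (b) or (c) induces the DA-GT matching.

Moreover, $\kappa$ is monotone if and only if every simple market for $\kappa$ has an admissible assignment at every preference profile. In that case so does every market whose policies are all monotone.
\end{thm}

\section{Related Literature}

\paragraph{1. Affirmative action in India.}
Aygün and Turhan (2023a) is the closest paper. It remarks that its model extends to more categories and to reservations for persons with disabilities, without developing the extension. Our results supply it, and Example 1 shows that it depends on how horizontal quotas respond to transfers. Aygün and Turhan (2026) prove substitutability and size monotonicity for a family of rules that send vacant OBC positions to prescribed stages, and compare these rules by merit. Sending each successive vacancy to a prescribed stage is a reversion-list policy. Sönmez and Yenmez (2022, 2024) treat vertical and horizontal reservations without de-reservation. The rule $M$ and its characterization in Lemma 1(a) are theirs.

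\paragraph{2. Capacity transfers.}
Reversions appear in Roth and Peranson (1999). Westkamp (2013) and Aygün and Turhan (2020, 2023b) give sufficient conditions on transfers from earlier to later categories. The last of these papers also allows general choice rules within categories, and preferences over categories. Kamada and Kojima (2018) and Hatfield, Kominers, and Westkamp (2017) let the capacities of several divisions respond to demand. The sufficient conditions in these papers are the antecedents of regularity, and we owe to them the idea of treating categories as divisions with flexible capacities. We add horizontal reservations that vary with the transfers, the concealment of privileges by coalitions, and the converse in Theorem 1.

\paragraph{3. Characterizations of deferred acceptance.}
Doğan, Imamura, and Yenmez (2022) turn characterizations of choice rules into characterizations of deferred acceptance, by imposing each axiom on all individuals who demand an institution. Our claimants play the same role, and Theorem 3(b) shows that a much smaller set suffices here. The truncation argument goes back to Alcalde and Barberà (1994), and our proof for weak admissibility adapts the uniqueness argument of Hirata and Kasuya (2017). The fixed-point method is that of Fleiner (2003) and Hatfield and Milgrom (2005). Lemma 4 restates results of Hatfield and Milgrom (2005) and Hatfield and Kojima (2009), the latter extending Dubins and Freedman (1981). We include proofs to keep the paper self-contained.

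\paragraph{4. Maximal domains.}
Hatfield and Milgrom (2005), Hatfield and Kojima (2008), Hatfield, Kominers, and Westkamp (2021), and Doğan and Erdil (2026) identify conditions on choice rules that are necessary for stability and strategy-proofness. The examples proving Theorem 1(a) and Case 2 of Theorem 1(b) are modeled on those of Hatfield and Milgrom. These results start from a choice rule that ignores rejected applicants, and they choose the other institutions' priorities freely. We must work with a common merit list, and an arbitrary policy need not ignore rejected claimants. It need not define a choice rule at all. For instance, if $k^o(d)=\min\{d_{OBC},1\}$, then no placement is admissible for a lone OBC applicant.

\section{Conclusion}

Among policies that respond to the numbers of claimants, the implementable ones are exactly the regular ones, and each is implemented by a single mechanism up to the announcement of categories. A designer can therefore choose reversion lists and rosters freely. Thresholds and rounded percentages need to be checked against Definition 2.

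The classification has two limits. It does not cover policies that respond to the scores or the trait composition of claimants, such as the endogenous cutoffs studied by Aygün and Turhan (2026). It also asks a policy to work in all simple markets. If memberships are restricted so that some vectors $d$ cannot arise, regularity at those vectors need not be necessary.

\section{Appendix}

We first prove five lemmas.

\begin{lem}
Fix a merit ranking $\succ$.
\begin{enumerate}
\item[(a)] $M(A,h)$ is the only set $Y\subseteq A$ of size $\min\{|A|,|h|\}$ to which no member of $A\setminus Y$ has a valid objection.
\item[(b)] If $A\subseteq A'$ and $h'\le h$, then $A\setminus M(A,h)\subseteq A'\setminus M(A',h')$.
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma 1.}
The function $n=n_h$ is the rank function of a transversal matroid, and Stage 1 selects its greedy basis $G$ of $A$. For $i\in A$, let $B$ be the set of members of $A$ ranked above $i$. Then $|G\cap B|=n(B)$, and $i\in G$ if and only if $n(B+i)>n(B)$. Stage 2 has $|h|-n(A)$ positions. Hence $i\notin M(A,h)$ if and only if
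\begin{equation}\label{eq:rej}
n(B+i)=n(B)\qquad\text{and}\qquad |B|-n(B)+n(A)\ge|h|.
\end{equation}

(a) Let $Y=M(A,h)$ and $i\in A\setminus Y$. Since $G\subseteq Y$, we have $n(Y+i)=n(Y)$. Suppose that $i\succ j$ for some $j\in Y$. Everyone selected in Stage 2 outranks $i$. So $j\in G$, and every member of $(Y+i)\setminus G$ outranks $j$. Each such member is spanned by the members of $G$ above her, and hence by $G-j$. Thus $n(Y-j+i)=n(Y)-1$, and $i$ has no valid objection.

Conversely, let $Y$ have the stated properties. We may assume $Y\ne A$, so $|Y|=|h|$. There is no objection of the first kind, so $n(Y)=n(A)$. Take $i\in A\setminus Y$, and let $Z=Y\cap B$ and $W=Y\setminus B$. There is no objection of the second kind, so deleting any $j\in W$ lowers the rank of $Y+i$. That is, the members of $W$ are coloops of $Y+i$, and therefore
\[
n(Z+i)=n(Z)=n(A)-|W|.
\]
Since $Z\subseteq B$, this gives $n(B+i)=n(B)$ and
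\[
|B|-n(B)+n(A)\ge|Z|-n(Z)+n(A)=|Z|+|W|=|h|.
\]
By \eqref{eq:rej}, $i\notin M(A,h)$. Hence $M(A,h)\subseteq Y$, and the two sets have the same size.

(b) It suffices to show that \eqref{eq:rej} is preserved when one individual is added or one position is deleted. Adding an individual preserves the equality by submodularity. It weakly raises both $|B|-n(B)$ and $n(A)$, so it preserves the inequality.

Deleting a position lowers $|h|$ by one, lowers $n(A)$ by at most one, and does not raise $n(B)$. So it preserves the inequality. For the equality, only a position with a label $\tau\in\mathcal H$ matters. By König's theorem, $n(B)$ is the minimum over $Q\subseteq\mathcal H$ of the submodular function
\[
g(Q)=\sum_{\sigma\in Q}h^\sigma+|\{j\in B:t_j\cap\mathcal H\not\subseteq Q\}|.
\]
Hence $n(B+i)=n(B)$ if and only if some minimizer of $g$ contains all traits of $i$. Let $Q$ be such a minimizer. The deletion replaces $g$ by a function $g'$ that is smaller by one on the sets containing $\tau$ and equal to $g$ elsewhere. If $Q'$ minimizes $g'$, then
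\[
g'(Q\cup Q')-g'(Q')\le g(Q\cup Q')-g(Q')\le g(Q)-g(Q\cap Q')\le0.
\]
So $Q\cup Q'$ minimizes $g'$ and contains all traits of $i$. \qed

\paragraph{Claims.}
A \emph{claim} is a triple $(i,s,c)$ with $i$ eligible for $(s,c)$. Its \emph{owner} is $i$. Given a set $X$ of claims, let $d_s$ count its claims on the reserve categories of $s$. Let each $(s,c)$ select among the claims on it by $M$, with the table $\kappa_s^c(d_s)$. Write $\Ch(X)$ for the set of selected claims and $\Rej(X)=X\setminus\Ch(X)$. An individual may own several selected claims.

\begin{lem}
Let $X\subseteq X'$. If all policies are monotone, then $\Rej(X)\subseteq\Rej(X')$. If all are regular, then also $|\Ch(X)|\le|\Ch(X')|$, and $\Ch(X)=\Ch(X')$ whenever $\Ch(X')\subseteq X$.
\end{lem}

\paragraph{Proof of Lemma 2.}
For the first two assertions we may assume that $X'$ has one more claim, made at $s$. The count vector of $s$ either stays at $d$ or moves to some $d+e_r$. A category that rejects a claim from $X$ is congested at $d$, so its table weakly shrinks. Lemma 1(b) gives the first assertion.

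If there are $m$ claims on $(s,o)$, the number of claims selected at $s$ is $F(d)-(k^o(d)-m)^+$. The additional claim weakly raises $F$ and $m$ and weakly lowers $k^o$. This gives the second assertion.

Finally, if $\Ch(X')\subseteq X$, the first assertion gives $\Ch(X')\subseteq\Ch(X)$, and the second gives equality. \qed

\paragraph{Lists and fixed points.}
A \emph{list} for an individual is an ordering of some of her claims. Given lists, let $\Phi(X)$ be the set of listed claims all of whose predecessors on their list belong to $\Rej(X)$. A set $X$ of listed claims is a fixed point of $\Phi$ if and only if, for each individual, one of the following holds:
\begin{itemize}
\item her claims in $X$ form an initial segment of her list, of which exactly the last is selected (she is \emph{matched});
\item her whole list lies in $\Rej(X)$.
\end{itemize}
Under monotone policies, $\Phi$ is increasing by Lemma 2. Iterating it from $\emptyset$ gives its least fixed point, which is contained in every $X$ with $\Phi(X)\subseteq X$. Iterating it from the set of all listed claims gives its greatest fixed point.

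The list \emph{induced} by $(P_i,t_i)$ consists of $i$'s claims at acceptable institutions, ordered first by $P_i$ and then by precedence.

\begin{lem}
For any policies, an assignment is admissible if and only if it equals $\Ch(X)$ for a fixed point $X$ under the induced lists.
\end{lem}

\paragraph{Proof of Lemma 3.}
For an individually rational $\eta$, let $X(\eta)$ contain each individual's listed claims up to and including her assignment, or her whole list if she is unassigned. Then $(i,s,c)\in X(\eta)$ if and only if $i\in D_s^c$. By Lemma 1(a), the other three axioms hold if and only if $\Ch(X(\eta))=\eta$. The lemma follows from the description of fixed points above. \qed

\begin{lem}
Suppose that all policies are regular. Fix any lists, and let $X^*$ be the least fixed point.
\begin{enumerate}
\item[(a)] The same individuals are matched at all fixed points. Each one's selected claim is earliest on her list at $X^*$.
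\item[(b)] Let $J\ne\emptyset$, and let each $j\in J$ own a claim $x_j\in\Rej(X^*)$. Replace the list of each $j\in J$ by the single claim $x_j$. Then no fixed point for the new lists selects all the $x_j$.
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma 4.}
(a) Any fixed point $X$ contains $X^*$, so $\Rej(X^*)\subseteq\Rej(X)$. Hence everyone matched at $X$ is matched at $X^*$, by a weakly earlier claim. Since $|\Ch(X)|\ge|\Ch(X^*)|$, the sets of matched individuals coincide.

(b) Suppose that some fixed point for the new lists selects all the $x_j$. By (a), so does their least fixed point $E$. The new operator maps $X^*$ into a subset of $X^*$, so $E\subseteq X^*$.

Let $K\supseteq J$ be the set of individuals whose selected claim at $E$ lies in $\Rej(X^*)$. An individual outside $K$ either has the same selected claim at $E$ and $X^*$, or has her whole list in $\Rej(E)\subseteq\Rej(X^*)$. In both cases she has the same rejected claims at $E$ and $X^*$. In particular, everyone matched at $X^*$ is matched at $E$. Since $|\Ch(E)|\le|\Ch(X^*)|$, the same individuals are matched at both. So each $i\in K$ has a claim $y_i\in\Ch(X^*)$. Moreover $y_i\notin E$, for otherwise Lemma 2 would make it her selected claim at $E$.

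Let $X^0=\emptyset$ and $X^{m+1}=\Phi(X^m)$, using the original lists. This sequence increases to $X^*$. Take the smallest $m$ such that $X^{m+1}$ contains $y_j$ for all $j\in K$, and fix $i\in K$ with $y_i\notin X^m$. The set $Z=X^*-y_i$ contains both $X^m$ and $E$.

Consider a claim in $\Rej(X^*)$. If its owner $j$ is in $K$, it precedes $y_j\in\Phi(X^m)$, so it lies in $\Rej(X^m)$. If its owner is outside $K$, it lies in $\Rej(E)$. In both cases it lies in $\Rej(Z)$. Therefore
\[
|\Ch(Z)|\le|\Ch(X^*)|-1<|\Ch(E)|.
\]
Since $E\subseteq Z$, this contradicts Lemma 2. \qed

\begin{lem}
Suppose that the policy of $s$ is regular, and write $C=C_s^{GT}$.
\begin{enumerate}
\item[(a)] The GT placement of $A$ is admissible for $A$. Every placement admissible for $A$ admits exactly $C(A)$, and puts nobody in a later category than the GT placement does.
\item[(b)] If $A\subseteq A'$, then $A\setminus C(A)\subseteq A'\setminus C(A')$.
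\item[(c)] If $C(A')\subseteq A\subseteq A'$, then the GT placements of $A$ and $A'$ coincide, and every placement admissible for $A'$ is admissible for $A$.
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma 5.}
Let $\Phi_A$ be the operator when the members of $A$ list their claims at $s$ in order of precedence and nothing else is listed. Its iterates from the set of all listed claims decrease to its greatest fixed point $\overline X(A)$. Each step deletes exactly the claims that follow a selected claim of the same owner. This is an iteration of the GT rule, so the GT placement is $\Ch(\overline X(A))$.

(a) This follows from Lemmas 3 and 4(a), since every fixed point is contained in $\overline X(A)$.

(b) We have $\Phi_A(X)\subseteq\Phi_{A'}(X)$ for all $X$, so $\overline X(A)\subseteq\overline X(A')$. If all claims of $i\in A$ at $s$ are rejected from the first set, they are rejected from the second.

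(c) Let $X$ be a fixed point of $\Phi_{A'}$. By (a), all claims of the members of $A'\setminus A$ are rejected. By Lemma 2, deleting them leaves the selected claims unchanged, and so gives a fixed point of $\Phi_A$. When $X=\overline X(A')$, this fixed point contains $\overline X(A)$ and hence equals it. \qed

\paragraph{Proof of Theorem 1.}
Institution $s$ uses $\kappa$, and $u$ has the single position. Call an individual \emph{general} if she has no membership. Her \emph{label} is her trait, or $0$ if she has none. We describe preferences by listing acceptable institutions in order. Individuals whose preferences are not specified find only $s$ acceptable. By Lemma 1(a), in an admissible assignment each category selects from its claimants by $M$.

\medskip\noindent\textbf{(a)}
Let $c$ be congested at $d$, and put $h=\kappa^c(d)$. Suppose that $\kappa^c(d+e_r)$ has more than $h^\ell$ positions with label $\ell$. The individuals, in order of merit, are the following.
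\begin{enumerate}
\item There are $\overline q+1$ general individuals of each label, with label $0$ first.
\item There are $d_w$ members of each $w\in\mathcal R$, with label $0$ first. If $w\ne c$, all have label $0$. If $w=c$, exactly $h^m$ have label $m$ for each $m\ne\ell$. The rest have label $\ell$, and by congestion there are more than $h^\ell$ of them.
\item Last is an additional member $b$ of $r$, with label $0$.
\end{enumerate}
The \emph{group} of $c$ consists of the general individuals if $c=o$, and of the $d_c$ members of $c$ in item 2 otherwise. Let $a$ be the $(h^\ell+1)$-th best individual with label $\ell$ in this group. The preferences are $a:s,u$ and $b:u,s$.

Suppose that $\eta$ is admissible. Everyone except $b$ ranks $s$ first and so claims $(s,o)$. Whatever its table, $(s,o)$ then selects only general individuals. Hence everyone in item 2 claims her reserve category at $s$, and $b$ claims $(s,r)$ exactly when $\mu(b)\ne u$.

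If $\mu(b)=u$, the count vector is $d$. Category $c$ selects the best $h^m$ individuals of each label $m$ in its group. So $a$ is unassigned. She outranks $b$, which violates meritocracy at $u$.

If $\mu(b)\ne u$, non-wastefulness and individual rationality give $\mu(a)=u$. The count vector is $d+e_r$, and $a$ claims $(s,c)$. If $\ell$ is a trait, $M$ selects her in Stage 1. If $\ell=0$, she is the $(h^0+1)$-th best claimant and Stage 2 has more than $h^0$ positions, so $M$ again selects her. This contradicts $\mu(a)=u$.

\medskip\noindent\textbf{(b)}
Choose $d$ and $r$ with $F(d+e_r)<F(d)$. If possible, choose them so that $r$ is congested at $d+e_r$. Nobody has a trait. In order of merit, there are $\overline q+1$ general individuals, then $d_w$ members of each $w\in\mathcal R$, and last an additional member $b$ of $r$.

Say that $i$ \emph{demands} $s$ if $sR_i\mu(i)$. In all the cases below at most one general individual fails to demand $s$. So $(s,o)$ is filled by general individuals, and each reserve member who demands $s$ claims her category. The set admitted to $s$ therefore depends only on who demands $s$. Let it be $Y$ when everyone but $b$ does, and $Y'$ when everyone does. Then $|Y|=F(d)$ and $|Y'|=F(d+e_r)$. By the first assertion of Lemma 2, $Y'\subseteq Y+b$. Let $\varphi$ be an admissible mechanism.

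\subparagraph{Case 1: $r$ is congested at $d+e_r$.}
Then $b\notin Y'$. Take $a\in Y\setminus Y'$, and let the preferences be $a:s,u$ and $b:s,u$. Everyone demands $s$, so neither $a$ nor $b$ is admitted there. Individual $a$ gets $u$, and $b$ is unassigned. If $b$ lists only $u$, then $s$ admits $Y$, which contains $a$, and $b$ gets $u$. So $\varphi$ is not strategy-proof.

\subparagraph{Case 2: $r$ is not congested at $d+e_r$.}
Then $b\in Y'$, so $Y\setminus Y'$ contains two individuals $a_1\succ a_2$.

We first show that the set $Y''$ admitted when everyone but $a_2$ demands $s$ equals $Y'$. The first assertion of Lemma 2 gives $Y'\subseteq Y''$. If $a_2$ is general, then $|Y''|=F(d+e_r)=|Y'|$. If $a_2$ is a member of $w$, then $w$ is congested at $d+e_r$, because it rejects her. By our choice of $d$ and $r$, no pair as in Case 1 exists. So $|Y''|=F(d+e_r-e_w)\le F(d+e_r)=|Y'|$. In both cases $Y''=Y'$.

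Now consider three profiles:
\[
\begin{array}{c|ccc}
&a_1&a_2&b\\ \hline
P^1&s,u&u,s&u,s\\
P^2&s,u&s&u,s\\
P^3&s&s&u,s
\end{array}
\]
At $P^1$, $b$ does not get $u$, since $a_2$ would have a valid objection. So $b$ demands $s$, and $s$ admits $Y'$ whether or not $a_2$ demands it. Hence $a_1$ gets $u$, and $a_2$ is unassigned.

If $\varphi$ is strategy-proof, then $a_2$ does not get $s$ at $P^2$. So $b$ does not get $u$ at $P^2$, for otherwise $s$ would admit $Y$. By non-wastefulness, $a_1$ gets $u$.

At $P^3$, only $b$ finds $u$ acceptable, so she gets it. Then $s$ admits $Y$, which contains $a_1$. Thus $a_1$ gains at $P^2$ by listing only $s$, and $\varphi$ is not strategy-proof. \qed

\paragraph{Proof of Proposition 1.}
Let $d\le d'$. We show that if $r$ passes on position $p$ under $d'$, it does so under $d$. The proof is by induction along the run under $d'$. When $r$ passes $p$ on, it has been offered $p$ and at least $d'_r\ge d_r$ positions that it uses before $p$. Each of these positions has already been passed on by the categories that precede $r$ on its list. By induction they are all offered to $r$ under $d$ as well, so $r$ passes $p$ on under $d$.

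Hence each category is offered under $d'$ a subset of the positions it is offered under $d$. A category congested at $d$ keeps everything it is offered under $d$, which gives monotonicity. Next, $k^r(d)\le d_r$ for every $r$, so $F(d)$ is the number of positions kept. A position that exhausts its list under $d'$ also does so under $d$. Thus $F(d)\le F(d')$.

Replacing tables by rosters changes neither $F$ nor congestion. The capacity of a congested category weakly falls when a claimant is added, and so does each entry of its roster table. \qed

\paragraph{Proof of Theorem 2.}
Let $\mu$ be the DA-GT matching, and let $A_s^n$ be the set of individuals who have applied to $s$ by Step $n$. By induction and Lemma 5(b) and (c), the placement held by $s$ after Step $n$ is the GT placement of $A_s^n$.

\subparagraph{Admissibility.}
The outcome is individually rational, and at the last step $A_s^n=\{i:sR_i\mu(i)\}$. Lemma 5(a) shows that it is admissible.

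\subparagraph{Optimality.}
Let $\mu'$ be the matching of an admissible assignment, and put $A'_s=\{i:sR_i\mu'(i)\}$. Lemma 5(a) gives $\mu'(s)=C_s^{GT}(A'_s)$. Clearly $A_s^1\subseteq A'_s$ for all $s$. If $A_s^n\subseteq A'_s$ for all $s$, then by Lemma 5(b) no $i$ has been rejected by $\mu'(i)$ up to Step $n$. So $A_s^{n+1}\subseteq A'_s$ for all $s$. Hence $\mu(i)R_i\mu'(i)$ for all $i$. By Lemmas 3 and 4(a), $\mu$ is the matching given by the least fixed point $X^*$ under the induced lists.

\subparagraph{Group incentive-compatibility.}
Suppose that a coalition $J$ misreports and that each $j\in J$ receives a pair $(s_j,c_j)$ with $s_jP_j\mu(j)$. Privileges can only be concealed, so $z_j=(j,s_j,c_j)$ is on $j$'s true list. It lies in $\Rej(X^*)$.

For each $j\in J$ create a \emph{copy} $x_j$ of $z_j$, owned by $j$. The copy counts as a separate claim on $(s_j,c_j)$. It is ranked immediately below $z_j$ and carries the traits that $j$ \emph{reported}. Lemma 2 holds for the enlarged set of claims, since it does not involve ownership. So does Lemma 4, whose proof uses only Lemma 2. If $z_j$ is rejected from a set that contains $x_j$, then $x_j$ is rejected too. Otherwise $z_j$, which ranks higher and has all the traits of $x_j$, would have a valid objection, contrary to Lemma 1(a).

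Insert $x_j$ immediately after $z_j$ in $j$'s true list, and let $\widetilde X$ be the least fixed point for these lists. Any copy in $\widetilde X$ follows a rejected original, so it is rejected. By Lemma 2, deleting the copies from $\widetilde X$ gives a fixed point for the true lists. Hence $X^*\subseteq\widetilde X$. Each $z_j$ is therefore in $\Rej(\widetilde X)$, and so each $x_j$ is in $\Rej(\widetilde X)$.

On the other hand, the outcome under the misreports is admissible for the reported profile. By Lemma 3 it equals $\Ch(X')$ for a fixed point $X'$ under the reported lists and traits. Delete from $X'$ the rejected claims of the members of $J$. By Lemma 2 the selected claims do not change. The remaining claim of $j\in J$ has the same traits and the same relative rank as $x_j$. We thus have a fixed point for the lists in which each $j\in J$ lists only $x_j$, and it selects all the $x_j$. This contradicts Lemma 4(b), applied to $\widetilde X$. \qed

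\paragraph{Proof of Theorem 3.}
By Theorem 2, DA-GT is admissible and strategy-proof. By Lemma 5(c), it is weakly admissible, and its placement at $s$ is the GT placement of $\mu(s)$. By Lemma 5(a), it satisfies minimal transfers. So (c) implies (a) and (b). For the converses, fix the reported privileges.

\subparagraph{Admissibility and truncation-proofness.}
Suppose that $\varphi$ and DA-GT give $i$ different matches at $P$. By Theorem 2, DA-GT gives her an institution $s$ that she strictly prefers. Let her truncate her preference just below $s$. The set $X^*$ remains a fixed point, and she is matched in it. By Lemmas 3 and 4(a), she is matched in every admissible assignment at the new profile. So $\varphi$ now gives her $s$ or a better institution, contrary to truncation-proofness.

\subparagraph{Weak admissibility and strategy-proofness.}
Let $\varphi$ and $\psi$ both have these properties. Among the profiles at which their matchings differ, choose $P$ with the fewest individuals who have two or more acceptable institutions.

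Suppose that such an individual $i$ has different matches. Say she prefers her match $s$ under $\varphi$ to her match under $\psi$. Let $P'_i$ list only $s$. At $(P'_i,P_{-i})$, $\varphi$ gives her $s$, since otherwise she would gain there by reporting $P_i$. At the same profile $\psi$ does not give her $s$, since otherwise she would gain at $P$ by reporting $P'_i$. This contradicts the choice of $P$.

For either mechanism, $\mu(s)\cup U_s$ consists of those who list only $s$, together with those who list several institutions and are matched to $s$. We have just shown that this is the same set $A$ for both. By Lemma 5(a), both admit $C_s^{GT}(A)$ to $s$. So the matchings agree at $P$, a contradiction. Taking $\psi$ to be DA-GT shows that $\varphi$ induces the DA-GT matching.

\subparagraph{Categories.}
Under (a) or (b), the placement of $\varphi$ at $s$ is admissible for $\mu(s)$, by Lemma 5(c). By Lemma 5(a), it puts nobody later than the GT placement of $\mu(s)$. By minimal transfers, it puts nobody earlier. So the two placements coincide. \qed

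\paragraph{Proof of Proposition 2.}
Under \eqref{eq:BT}, $k^o$ is nonincreasing, the other capacities are constant, and
\[
F(d)=q^o+q^{OBC}+\min\{d_{SC},q^{SC}\}+\min\{d_{ST},q^{ST}\}.
\]
So the policy is regular.

(a) Fix a set $A$ of applicants. Let $a(k)$ be the number of OBC members outside the best $k$ members of $A$, and put $f(k)=q^o+(q^{OBC}-a(k))^+$. At a fixed point of $\Phi_A$, the open category takes the best $k$ applicants, where $k=f(k)$, and the remaining reserve members claim their categories. Every solution of $k=f(k)$ gives such a fixed point. The greatest fixed point corresponds to the least solution.

The BT rule starts from the open capacity $k_1=q^o$. It repeatedly fills the open category, then fills the reserves, and then moves the vacant OBC positions to the open category. Its open capacities therefore satisfy
\[
k_{n+1}=k_n+\bigl(q^o+q^{OBC}-k_n-a(k_n)\bigr)^+=\max\{k_n,f(k_n)\}.
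\]
Since $f$ is nondecreasing and $f\ge q^o$, this sequence increases to the least solution $k$. Its final OBC capacity is $q^o+q^{OBC}-k=\min\{q^{OBC},a(k)\}$. So BT and GT give the same placement.

(b) Fix an outcome $\eta$ and an institution $s$, and write $x^c=|\eta(s,c)|$. In their model every assignment has $x^r\le q^r$. The hypotheses are as follows.
\begin{itemize}
\item Open-first (1): $x^o+x^{OBC}=\min\{|\mu(s)|,q^o+q^{OBC}\}$.
\item Open-first (2): every holder of an open position at $s$ outranks every holder of a reserved one.
\item Non-wastefulness: if $i\in U_s$, then $x^o+x^{OBC}=q^o+q^{OBC}$, and $x^r=q^r$ if $i$ is a member of $r$.
\item Meritocracy: each $i\in U_s$ is outranked by every holder of a position at $s$ for which she is eligible.
\end{itemize}
If $|\mu(s)|<q^o+q^{OBC}$, then $U_s=\emptyset$, and placing all of $\mu(s)$ in the open category is admissible for $\mu(s)$. Otherwise $x^o+x^{OBC}=q^o+q^{OBC}$. For the set $\mu(s)\cup U_s$, the count $d_r$ is $x^r$ plus the number of members of $r$ in $U_s$. Hence $x^r=\min\{d_r,q^r\}$ and $x^o=k^o(d)$. The second and fourth hypotheses exclude valid objections. So the placement is admissible for $\mu(s)\cup U_s$.

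Thus $\varphi$ induces the same matchings as a weakly admissible and strategy-proof mechanism. Theorem 3 and part (a) complete the proof. \qed

\paragraph{Proof of Theorem 4.}
Theorem 2 shows that (a) implies (c). The one-position institution of a simple market has a regular policy, so (c) implies (b). Theorem 1 shows that (b) implies (a). The statement about the matching follows from Theorem 3.

If all policies are monotone, $\Phi$ is increasing and has a fixed point, which gives an admissible assignment by Lemma 3. The converse is Theorem 1(a). \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Alcalde, J., and S. Barberà (1994). Top dominance and the possibility of strategy-proof stable solutions to matching problems. \emph{Economic Theory} 4, 417--435.

Aygün, O., and B. Turhan (2020). Dynamic reserves in matching markets. \emph{Journal of Economic Theory} 188, 105069.

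Aygün, O., and B. Turhan (2023a). How to de-reserve reserves: Admissions to technical colleges in India. \emph{Management Science} 69, 6147--6164. arXiv:2103.05899.

Aygün, O., and B. Turhan (2023b). Matching with generalized sequential choice rules. arXiv:2310.02660.

Aygün, O., and B. Turhan (2026). Reconciling affirmative action and merit in India: An axiomatic analysis. arXiv:2611.39739.

Balinski, M., and H. P. Young (2001). \emph{Fair Representation}, 2nd ed. Brookings Institution Press.

Baswana, S., P. P. Chakrabarti, S. Chandran, Y. Kanoria, and U. Patange (2019). Joint seat allocation 2018: An algorithmic perspective. arXiv:1904.06698.

Doğan, B., and A. Erdil (2026). Matching with attributes. arXiv:2612.39028.

Doğan, B., K. Imamura, and M. B. Yenmez (2022). Market design with deferred acceptance: A recipe for policymaking. arXiv:2209.06777.

Dubins, L. E., and D. A. Freedman (1981). Machiavelli and the Gale--Shapley algorithm. \emph{American Mathematical Monthly} 88, 485--494.

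Fleiner, T. (2003). A fixed-point approach to stable matchings and some applications. \emph{Mathematics of Operations Research} 28, 103--126.

Gale, D., and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.

Hatfield, J. W., and F. Kojima (2008). Matching with contracts: Comment. \emph{American Economic Review} 98, 1189--1194.

Hatfield, J. W., and F. Kojima (2009). Group incentive compatibility for matching with contracts. \emph{Games and Economic Behavior} 67, 745--749.

Hatfield, J. W., S. D. Kominers, and A. Westkamp (2017). Stable and strategy-proof matching with flexible allotments. \emph{American Economic Review} 107(5), 214--219.

Hatfield, J. W., S. D. Kominers, and A. Westkamp (2021). Stability, strategy-proofness, and cumulative offer mechanisms. \emph{Review of Economic Studies} 88, 1457--1502.

Hatfield, J. W., and P. R. Milgrom (2005). Matching with contracts. \emph{American Economic Review} 95, 913--935.

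Hirata, D., and Y. Kasuya (2017). On stable and strategy-proof rules in matching markets with contracts. \emph{Journal of Economic Theory} 168, 27--43.

Kamada, Y., and F. Kojima (2018). Stability and strategy-proofness for matching with constraints: A necessary and sufficient condition. \emph{Theoretical Economics} 13, 761--793.

Roth, A. E., and E. Peranson (1999). The redesign of the matching market for American physicians: Some engineering aspects of economic design. \emph{American Economic Review} 89, 748--780.

Sönmez, T., and M. B. Yenmez (2022). Affirmative action in India via vertical, horizontal, and overlapping reservations. \emph{Econometrica} 90, 1143--1176.

Sönmez, T., and M. B. Yenmez (2024). Constitutional implementation of affirmative action policies in India. arXiv:2203.01483.

Westkamp, A. (2013). An analysis of the German university admissions system. \emph{Economic Theory} 53, 561--589.

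\endgroup
\end{document}
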